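# A short proof of the bulk–boundary correspondence for Sturmian chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kellendonk and Prodan proved that a projection of trace $N+n\theta$ in the crossed product of a Sturmian subshift has edge winding number $-n$, once the phason flips are made continuous. Their proof uses the Pimsner–Voiculescu theorem, a Rieffel projection, a duality theorem in cyclic cohomology and a Chern number calculation. We give a proof that uses none of these. It rests on two matrix identities. The first shows that moving a flip by one site changes the winding number by one. The second cuts an arbitrary projection into finite blocks.

## 1. Setting and statement

We use the objects and sign conventions of [KP].

**The spaces.** Fix an irrational $\theta\in(0,1)$. In the circle $\mathbb R/\mathbb Z$, replace each point $j\theta$, $j\in\mathbb Z$, by an interval
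$$I_j=\{(j\theta,t):0\le t\le1\},\qquad j\theta^-=(j\theta,0),\quad j\theta^+=(j\theta,1).$$
The result is a circle $\tilde\Xi$, oriented by increasing angle and increasing $t$. Rotation by $\theta$ induces a homeomorphism $\alpha$ of $\tilde\Xi$ with $\alpha(j\theta,t)=((j+1)\theta,t)$. Removing the interiors of the $I_j$ leaves a minimal Cantor set $\Xi$, the Sturmian subshift. Running through $I_j$ performs one phason flip.

For $j\ne k$, the *arc* $C_{jk}$ is the part of $\Xi$ that runs from $j\theta^+$ to $k\theta^-$ in the positive direction. The arcs form a base of clopen sets. The invariant probability measure $m$ on $\Xi$ is Lebesgue measure in the angle, so
$$m(C_{jk})\in(k-j)\theta+\mathbb Z. \tag{1}$$

**The bulk algebra.** We realise $A=C(\Xi)\rtimes_\alpha\mathbb Z$ as a $C^*$-algebra of families $b=(b_y)_{y\in\Xi}$ of operators on $\ell^2(\mathbb Z)$, with the supremum norm. It is generated by the shift $(u\psi)(k)=\psi(k+1)$ and the functions $f\in C(\Xi)$, which act by $f_y=\operatorname{diag}(f(\alpha^ky))_{k\in\mathbb Z}$.

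Elements of $M_d(A)$ act on $\ell^2(\mathbb Z,\mathbb C^d)$. Their matrix entries are covariant, and the trace is the average diagonal entry:
$$b_y(j+l,k+l)=b_{\alpha^ly}(j,k),\qquad \operatorname{tr}b=\int_\Xi\operatorname{Tr}b_y(0,0)\,dm(y).$$

**The half-line algebra.** The Toeplitz algebra $\mathcal T$ consists of families $(b_x)_{x\in\tilde\Xi}$ of operators on $\ell^2(\{0,1,2,\dots\})$. It is generated by the shift $(v\psi)(k)=\psi(k+1)$ and the functions $f\in C(\tilde\Xi)$, which act by
$$f_x=\operatorname{diag}\big(f(x),f(\alpha x),f(\alpha^2x),\dots\big).$$
Thus $vv^*=1$, and $e_0=1-v^*v$ is the projection onto site $0$.

Let $J$ be the kernel of the surjection $\mathcal T\to A$ given by $v\mapsto u$, $f\mapsto f|_\Xi$. It contains the edge ideal $\mathcal E=C(\tilde\Xi)\otimes\mathcal K$, for which $\mathcal T/\mathcal E=C(\tilde\Xi)\rtimes_\alpha\mathbb Z$. Write $\iota:\mathcal E\to J$ for the inclusion.

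**The boundary invariant.** The statement involves two textbook maps [RLL].

* The exponential map is the homomorphism $\exp_J:K_0(A)\to K_1(J)$ with $\exp_J[p]=[e^{2\pi ia}]$, where $a\in M_d(\mathcal T)$ is any self-adjoint lift of the projection $p\in M_d(A)$.
* The winding number is an isomorphism $\mathcal W:K_1(\mathcal E)\to\mathbb Z$. The generator $\zeta=\mathcal W^{-1}(1)$ is the class of $1+(z-1)e_0$, for any continuous $z:\tilde\Xi\to U(1)$ of degree one.

The boundary invariant of [KP] is $\mathcal W(\sigma\exp_J[p])$, where the homomorphism $\sigma:K_1(J)\to K_1(\mathcal E)$ is a left inverse of $\iota_*$.

For completeness, here is why such a $\sigma$ exists. We have
$$J/\mathcal E\cong C_0(\mathbb Z\times(0,1))\rtimes\mathbb Z\cong C_0(0,1)\otimes\mathcal K,$$
which has $K_0=0$ and $K_1=\mathbb Z$. So $0\to K_1(\mathcal E)\to K_1(J)\to\mathbb Z$ is exact, and $\iota_*$ is injective with free cokernel. This only gives the invariant its meaning; it is not used to prove (2) below.

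> **Theorem.** Let $p\in M_d(A)$ be a projection. There are unique integers $N,n$ with $\operatorname{tr}p=N+n\theta$, and
> $$\exp_J[p]=-n\,\iota_*\zeta\qquad\text{in }K_1(J). \tag{2}$$
> Hence $\sigma\exp_J[p]$ has winding number $-n$, for every choice of $\sigma$. If $0\ne p\in A$, then $N$ is the unique integer with $N+n\theta\in(0,1]$.

This is the main theorem of [KP, §8.3], stated for matrices of any size. The condition $p\neq0$ in the last sentence is necessary and is implicit there.

## 2. Previous proofs, and what is new

The proof of Kellendonk and Prodan [KP, §§7–8] has four parts.

1. The Pimsner–Voiculescu isomorphism $K_*(\mathcal T)\cong K_*(C(\tilde\Xi))$ of [PV], combined with six-term exact sequences, determines $K_0(A)$.
2. The indicator function of $C_{01}$ is lifted to a Rieffel-type projection in $C(\tilde\Xi)\rtimes\mathbb Z$.
3. The winding number is written as a cyclic 1-cocycle on a dense subalgebra. The duality theorem of [ENN, KRS] converts it into a Chern number.
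4. The Chern number of the lifted projection is calculated.

The most recent treatment I know is that of Kellendonk and Scaglione [KS], who extend the correspondence to models with two orbits of cut points. Their approach also uses the boundary maps of two extensions together with cyclic cocycles.

The assertion $\operatorname{tr}p\in\mathbb Z+\theta\mathbb Z$ alone is older. See Putnam, Schmidt and Skau [PSS], and Exel [E] for a general formula for the range of a trace. For gaps of Jacobi matrices, gap labelling can also be proved by oscillation theory [DFZ], but that argument does not address arbitrary projections or $\exp_J$.

What is new here is the proof.

* **Parts 2–4 are replaced by one factorisation of a diagonal matrix** (Section 3). We lift an indicator function to a function instead of a projection, and compute in $J$ instead of $\mathcal E$. The exponential is then diagonal, and the result can be read off. A reader who accepts the Pimsner–Voiculescu theorem, as [KP] does, needs only Sections 3 and 5.
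* **Part 1 is replaced by one step of Gaussian elimination** (Section 4). So the Pimsner–Voiculescu theorem is not needed either, and no form of gap labelling is assumed.

The ingredients have classical sources. The factorisation is the elementary identity that produces the map $\mathrm{id}-\alpha_*$ in [PV], used here inside the ideal $J$. The statement of Lemma 2 is known from [PV] and Putnam [P]. Its proof here combines the finite-dimensional tower algebras of [P] with the idea of Haynsworth's inertia formula for Schur complements [H].

## 3. The theorem for an arc

Define $z_j\in C(\tilde\Xi)$ by $z_j(j\theta,t)=e^{2\pi it}$ on $I_j$ and $z_j=1$ elsewhere. This function has degree one. Since it equals $1$ on $\Xi$, it is a unitary in $1+J$ and has a class $[z_j]\in K_1(J)$.

**Lemma 1 (moving a flip).** $[z_{j+1}]=[z_j]+\iota_*\zeta$.

*Proof.* Since $z_{j+1}\circ\alpha=z_j$, the element $z_{j+1}$ acts as
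$$\operatorname{diag}\big(z_{j+1}(x),\ z_j(x),\ z_j(\alpha x),\ \dots\big).$$
Splitting off the first entry gives
$$z_{j+1}=\big(1+(z_{j+1}-1)e_0\big)\,\big(e_0+v^*z_jv\big). \tag{3}$$
The first factor has class $\iota_*\zeta$. For the second, note that
$$\begin{pmatrix}e_0+v^*z_jv&0\\0&1\end{pmatrix}=V\begin{pmatrix}1&0\\0&z_j\end{pmatrix}V^*,\qquad V=\begin{pmatrix}e_0&v^*\\v&0\end{pmatrix}.$$
The matrix $V$ is a self-adjoint unitary, so the unitaries $e^{i\pi\tau(1-V)/2}$, $0\le\tau\le1$, join $1$ to $V$ in $M_2(\mathcal T)$. Conjugation by them preserves $1+M_2(J)$, because $J$ is an ideal. Hence the second factor has class $[z_j]$. ∎

Now take an arc $C_{jk}$. Let $a\in C(\tilde\Xi)$ equal $t$ on $I_j$, $1$ from $j\theta^+$ to $k\theta^-$, $1-t$ on $I_k$, and $0$ elsewhere. Then $a$ is a self-adjoint lift of $1_{C_{jk}}$, and $e^{2\pi ia}=z_jz_k^{-1}$. By Lemma 1,
$$\exp_J[1_{C_{jk}}]=[z_j]-[z_k]=-(k-j)\,\iota_*\zeta. \tag{4}$$
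Together, (1) and (4) prove (2) for $p=1_{C_{jk}}$, with $n=k-j$.

## 4. Cutting a projection into finite blocks

For an invertible self-adjoint $h\in M_d(A)$, let $\langle h\rangle\in K_0(A)$ be the class of its positive spectral projection. This class is unchanged by unitary conjugation and is constant along paths of invertible self-adjoint elements. It therefore obeys Sylvester's law of inertia:
$$\langle s^*hs\rangle=\langle h\rangle\qquad\text{for invertible }s\in M_d(A). \tag{5}$$
Indeed, write $s=w|s|$ with $w$ unitary, and use the path $|s|^\tau w^*hw\,|s|^\tau$, $0\le\tau\le1$.

Call $b\in M_d(A)$ *local, of range $R$*, if $b=\sum_{|k|\le R}f_ku^k$ with locally constant $f_k:\Xi\to M_d(\mathbb C)$. Its entries $b_y(j,k)$ are then locally constant in $y$ and vanish for $|j-k|>R$. Since $\Xi$ is a Cantor set, the local elements form a dense $*$-subalgebra.

**Lemma 2.** For every projection $p\in M_d(A)$, the class $[p]\in K_0(A)$ is a finite sum of classes $[1_C]$ with $C\subset\Xi$ clopen.

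*Proof.* **Step 1: make one finite matrix invertible.** Choose a self-adjoint local $h$, of range $R\ge1$, with $\|h-(2p-1)\|<1$. The segment from $2p-1$ to $h$ consists of invertible elements, so $\langle h\rangle=[p]$.

For $b\in M_d(A)$, let $b[y]$ denote the finite matrix $(b_y(j,k))_{0\le j,k<R}$. Fix $y_0\in\Xi$. For small real $\lambda$, the Hermitian matrix $(h-\lambda)^{-1}[y_0]$ has the positive definite derivative $(h-\lambda)^{-2}[y_0]$. Its eigenvalues are thus strictly increasing in $\lambda$, and it is singular for only finitely many small $\lambda$. Replacing $h$ by a suitable $h-\lambda$, we may assume that $h^{-1}[y_0]$ has no eigenvalue in $[-2\delta,2\delta]$, for some $\delta>0$.

Choose a self-adjoint local $g$, of range $R'$, with $\|g-h^{-1}\|<\delta$. Then $g[y_0]$ has no eigenvalue in $[-\delta,\delta]$.

**Step 2: place windows far apart.** Since $y_0$ is not periodic, it has a clopen neighbourhood $B$ such that
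$$g[y]=g[y_0]\ \text{ for }y\in B,\qquad B\cap\alpha^kB=\emptyset\ \text{ for }0<k\le R+R'.$$
Given $y\in\Xi$, call $k\in\mathbb Z$ a *marker* if $\alpha^ky\in B$, and call $\{k,\dots,k+R-1\}$ its *window*. Let $P$ be the indicator function of $B\cup\alpha B\cup\dots\cup\alpha^{R-1}B$, and put $Q=1-P$. Thus $P_y$ projects onto the union of the windows.

Distinct windows are more than $R'$ apart. Hence, on the range of $P_y$, the operator $(PgP)_y$ is a direct sum of copies of $g[y_0]$. So $PgP$ is invertible in the corner $PM_d(A)P$, with inverse of norm at most $1/\delta$. Since $\|g-h^{-1}\|<\delta$, the whole segment from $PgP$ to $Ph^{-1}P$ is invertible in this corner.

**Step 3: eliminate.** Put $s=h^{-1}P+Q$. With respect to $1=P+Q$, this element is triangular with diagonal entries $Ph^{-1}P$ and $Q$, so it is invertible. Since $PQ=0$,
$$s^*hs=(Ph^{-1}+Q)\,h\,(h^{-1}P+Q)=Ph^{-1}P+QhQ. \tag{6}$$
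In particular, $QhQ$ is invertible in its corner. By (5) and the segment from Step 2,
$$[p]=\langle h'\rangle,\qquad\text{where }h'=PgP+QhQ.$$

**Step 4: count eigenvalues.** If $k$ is a marker, then $h'_y$ has no entry joining a site $j<k$ to a site $l\ge k$. For $PgP$, this holds because it only joins sites in the same window. For $QhQ$, it holds because a site $l\ge k$ outside the windows satisfies $l\ge k+R$, so that $l-j>R$.

By minimality and compactness, finitely many translates of $B$ cover $\Xi$. The markers therefore cut $\mathbb Z$ into intervals of bounded length, each beginning with a marker. We have just shown that $h'_y$ is block diagonal for this partition.

Since $h'$ is local and $B$ is clopen, we can partition $B$ into finitely many clopen sets $B_r$ such that, for $y\in B_r$, the block of $h'_y$ beginning at site $0$ has a fixed length $\ell_r$ and a fixed matrix $H_r$. Define
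$$\Phi:\bigoplus_r M_{\ell_r}(M_d(\mathbb C))\to M_d(A),\qquad \Phi\big((X_r)_r\big)=\sum_r\ \sum_{0\le j,k<\ell_r}X_r(j,k)\,u^{-j}1_{B_r}u^k .$$
This map places $X_r$ on every block of type $r$, so it is a unital $*$-homomorphism. By covariance, $h'=\Phi((H_r)_r)$.

A rank-one projection in the $r$-th summand is equivalent to the first diagonal matrix unit, whose image under $\Phi$ has class $[1_{B_r}]$. So if $H_r$ has $\nu_r$ positive eigenvalues, counted with multiplicity, then
$$[p]=\langle h'\rangle=\sum_r\nu_r\,[1_{B_r}].\qquad∎$$

## 5. Proof of the theorem

A clopen subset of $\Xi$ is a finite union of arcs, by compactness. Subdividing at all their end points makes it a finite disjoint union of arcs. Lemma 2 therefore gives a finite sum
$$[p]=\sum_l\,[1_{C_{j_lk_l}}].$$
Put $n=\sum_l(k_l-j_l)$. Both $\operatorname{tr}$ and $\exp_J$ are additive on $K_0(A)$, so (1) and (4) give
$$\operatorname{tr}p\in n\theta+\mathbb Z,\qquad \exp_J[p]=-n\,\iota_*\zeta .$$
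The integers $N,n$ are unique because $\theta$ is irrational. Applying any left inverse $\sigma$ of $\iota_*$ gives $\sigma\exp_J[p]=-n\zeta$, which has winding number $-n$.

Finally, let $0\ne p\in A$. The function $y\mapsto p_y(0,0)$ is continuous with values in $[0,1]$. If it vanished identically, then by covariance every diagonal entry of every $p_y$ would vanish, forcing $p=0$. Since $m$ has full support, $0<\operatorname{tr}p\le1$. Exactly one integer $N$ puts $N+n\theta$ in $(0,1]$. ∎

## 6. Two consequences

**Dirichlet eigenvalues.** Let $H=\sum_{|k|\le R}f_ku^k$ be a self-adjoint element of $C(\tilde\Xi)\rtimes\mathbb Z$ with a spectral gap $(E_0,E_1)$, and let $\hat H\in\mathcal T$ be its compression to the half-line. Let $F$ be the continuous function that equals $1$ below $E_0$, equals $0$ above $E_1$, and is linear in between. The Fermi projection is $p=F(H)|_\Xi$, and its trace $N+n\theta$ is the integrated density of states in the gap.

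Since $F(H)$ is a projection, $U=e^{2\pi iF(\hat H)}$ lies in $1+\mathcal E$. Also $\iota_*[U]=\exp_J[p]$, so the loop $x\mapsto U_x$ has winding number $-n$. An eigenvalue $\mu$ of $\hat H_x$ in the gap gives the eigenvalue $e^{2\pi iF(\mu)}$ of $U_x$, which turns once clockwise as $\mu$ crosses the gap upwards. So $n$ is the net upward flow of Dirichlet eigenvalues through the gap as $x$ goes once round $\tilde\Xi$.

**Two orbits of cut points.** Keep $\theta$ irrational, and suppose that intervals are also inserted along a second orbit $\kappa+\theta\mathbb Z$, as in [KS]. Let $z'_j$ be the unitary of the interval at $\kappa+j\theta$. Lemma 1 applies to each orbit, and the proof of Lemma 2 works for every minimal Cantor system.

An arc from $j\theta$ to $\kappa+k\theta$ has measure $\kappa+(k-j)\theta$ modulo $1$, and its exponential class is
$$[z_j]-[z'_k]=-(k-j)\,\iota_*\zeta-\big([z'_0]-[z_0]\big).$$
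The other kinds of arc are treated in the same way. Summing over arcs gives, for every projection $p$, integers $N,n_1,n_2$ with
$$\operatorname{tr}p=N+n_1\theta+n_2\kappa,\qquad \exp_J[p]=-n_1\,\iota_*\zeta-n_2\big([z'_0]-[z_0]\big).$$
So the same two lemmas also give the separation, found in [KS], into an edge label $n_1$ and a label $n_2$ carried by the augmented bulk.

## References

[DFZ] D. Damanik, J. Fillman, Z. Zhang, *Johnson–Schwartzman gap labelling for ergodic Jacobi matrices*, arXiv:2208.01143.

[E] R. Exel, *Rotation numbers for automorphisms of C\*-algebras*, Pacific J. Math. 127 (1987), 31–89.

[ENN] G. A. Elliott, T. Natsume, R. Nest, *Cyclic cohomology for one-parameter smooth crossed products*, Acta Math. 160 (1988), 285–305.

[H] E. V. Haynsworth, *Determination of the inertia of a partitioned Hermitian matrix*, Linear Algebra Appl. 1 (1968), 73–81.

[KP] J. Kellendonk, E. Prodan, *Bulk-boundary correspondance for Sturmian Kohmoto like models*, arXiv:1710.07681.

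[KRS] J. Kellendonk, T. Richter, H. Schulz-Baldes, *Edge current channels and Chern numbers in the integer quantum Hall effect*, Rev. Math. Phys. 14 (2002), 87–119.

[KS] J. Kellendonk, L. Scaglione, *Augmentation and bulk edge correspondence for one dimensional aperiodic tight binding operators*, arXiv:2512.01555.

[P] I. F. Putnam, *The C\*-algebras associated with minimal homeomorphisms of the Cantor set*, Pacific J. Math. 136 (1989), 329–353.

[PSS] I. Putnam, K. Schmidt, C. Skau, *C\*-algebras associated with Denjoy homeomorphisms of the circle*, J. Operator Theory 16 (1986), 99–126.

[PV] M. Pimsner, D. Voiculescu, *Exact sequences for K-groups and Ext-groups of certain cross-product C\*-algebras*, J. Operator Theory 4 (1980), 93–118.

[RLL] M. Rørdam, F. Larsen, N. J. Laustsen, *An Introduction to K-Theory for C\*-Algebras*, Cambridge University Press, 2000.
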